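\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,paralist,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Fixed-Rate Control by Companding: The Exact Stabilization Threshold and High-Resolution Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear system with state matrix $A$ and unbounded noise $w$ is controlled over a link that carries one of $K$ symbols per step. We address two questions that the known data-rate theorems leave open: which noise distributions allow stabilization with a given $K$, and how small the quadratic cost can be made. We prove that the $p$th moment of the state can be kept bounded if $K$ exceeds the product of the unstable eigenvalue magnitudes and $\sum_t \E[|A^tw|^p;\,|w|>\exp(K^t)]<\infty$. Both conditions are necessary for bounded densities with regular tails, so the minimum rate is not a function of the eigenvalues alone. For an arbitrary bounded density, we find the minimum alphabet size to within one symbol. We then determine the high-resolution quadratic cost, including its constant, for fully actuated systems with invertible $A$ and for systems with one encoder per state coordinate and independent noise components. A fixed quantizer with an adaptive scale, followed by the classical control law, is asymptotically optimal. This gives the exact high-resolution gap between fixed-rate control and the converse of Kostina and Hassibi, who asked whether that converse can be approached.
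\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{F}{eedback} loops are often closed over digital links that deliver the same number of bits in every sampling period. In this work, we study the limits that such a link places on the control of the linear system
\begin{equation}
\label{eq:plant}
x_{t+1}=Ax_t+Bu_t+w_{t+1},\qquad x_0=w_0 .
\end{equation}
Here $x_t\in\R^n$, the pair $(A,B)$ is stabilizable, and the $w_t$ are iid copies of a random vector $w$. At time $t$, an encoder that has seen $x_0,\ldots,x_t$ sends a symbol $s_t\in\{1,\ldots,K\}$, where $K\geq2$. The controller chooses $u_t$ as a function of $s_0,\ldots,s_t$. Both maps are arbitrary measurable functions and may vary with time.

Information-theoretic methods give lower bounds for this problem, and variable-length codes come close to them. A fixed-rate link is harder to use when the noise is unbounded. Every finite quantizer is occasionally overloaded, and an unstable system amplifies the overload error until the encoder catches up. Existing stabilization theorems deal with this by assuming that the noise has a moment of higher order than the one to be bounded. For the quadratic cost, Kostina and Hassibi~\cite{KH2} leave open whether an adaptive fixed-rate scheme can approach their converse.

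Our starting point is the work of Sun, Misra, and Goyal~\cite{SMG} on quantization for computation. They showed that applying a function directly to the cell midpoints of a compander is asymptotically as good as the conditional-expectation decoder. They also admitted unbounded sources, through a tail condition on the overload distortion of the computation. Both ideas suit feedback control, where conditional distributions become intractable after a few steps and where overload decides stability. Summing the overload distortions of the computations $w\mapsto A^tw$ gives the exact condition for stabilization. A decoder that ignores the conditional distribution gives the exact high-resolution cost.

Sec.~\ref{sec:prelim} reviews earlier work and lists the contributions. Stabilization is treated in Sec.~\ref{sec:stab} and quadratic cost in Sec.~\ref{sec:cost}. Examples and conclusions follow in Secs.~\ref{sec:examples} and~\ref{sec:summary}, and the proofs are in the appendices.

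\section{Preliminaries}
\label{sec:prelim}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, and $\E[Y;\mathcal{E}]$ for the expectation of $Y$ times the indicator of $\mathcal{E}$. Logarithms are natural unless a base is shown. Let
\[
\Lambda=\prod_{i=1}^n\max\{1,|\mu_i|\},
\]
where $\mu_1,\ldots,\mu_n$ are the eigenvalues of $A$.

\subsection{Previous Work}

The threshold $\log\Lambda$ on the rate of a stabilizing link first appeared for systems with bounded disturbances~\cite{WB,TM}. Nair and Evans~\cite{NE} extended it to mean-square stabilization under noise with a moment of order $2+\epsilon$. Y\"uksel~\cite{Yuksel} analyzed fixed-rate versions of the zooming quantizers of~\cite{BL} under Gaussian noise. Kostina, Peres, Ranade, and Sellke~\cite{KPRS} showed that the smallest integer $K>\Lambda$ suffices to bound the $p$th moment when the noise has a moment of some order larger than $p$. In these results, the threshold does not depend on the noise.

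For quadratic cost, the reduction of control to causal source coding is classical~\cite{TSM}. Kostina and Hassibi~\cite{KH,KH2} gave an explicit converse for general noise and a variable-length lattice scheme that comes close to it at high resolution. For fixed rates, Khina \emph{et al.}~\cite{Khina} constructed greedy Lloyd--Max quantizers for scalar systems by Bayesian filtering, and argued that global optimization gains little. Keeler and Y\"uksel~\cite{KY} proved that a two-part adaptive code has a cost that converges to the unconstrained optimum as $K\to\infty$. To our knowledge, the leading term of the optimal infinite-horizon excess cost has not been established, even for an unstable scalar Gaussian system.

\subsection{High-resolution Quantizer Design}
\label{sec:hr}

Let $D_Y(K)$ be the least mean-squared error of a $K$-point quantizer for a random vector $Y\in\R^m$, and write $\|f\|_s=(\int f^s)^{1/s}$. Zador's theorem~\cite[Thm.~6.2]{GL} states that if $Y$ has a density $f_Y$ and a finite moment of some order $q>2$, then
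\begin{equation}
\label{eq:zador}
\lim_{K\to\infty}K^{2/m}D_Y(K)=m\,G_m\,\|f_Y\|_{m/(m+2)}\in(0,\infty).
\end{equation}
The constant $G_m$ depends only on $m$. It satisfies $G_1=1/12$, $G_2=5/(36\sqrt3)$, and $G_m>1/(2\pi e)$.

A positive probability density $\lambda$ on $\R$, called a \emph{point density}, defines a companding quantizer $Q_{K,\lambda}$ whose cells are $K$ consecutive intervals of $\lambda$-mass $1/K$. As in~\cite{SMG}, a bounded cell is reproduced by its midpoint and an unbounded cell by its finite endpoint. The univariate result of~\cite{SMG} is that, under smoothness and integrability assumptions,
\begin{equation}
\label{eq:smg}
\lim_{K\to\infty}K^2\E|g(Y)-g(Q_{K,\lambda}(Y))|^2=\frac1{12}\E\left[\left(\frac{g'(Y)}{\lambda(Y)}\right)^2\right],
\end{equation}
provided that the overload distortion $\E[|g(Y)-g(y)|^2;\,Y>y]$ is $o((\int_y^\infty\lambda)^2)$, and likewise in the negative tail. The quantity $|g'|$ is the \emph{sensitivity} of the computation. We need only linear $g$, and Lemma~\ref{lem:compander} supplies that case under our assumptions.

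\subsection{Control as Functional Quantization}
\label{sec:reduction}

Let $\xi_t=\sum_{i=0}^tA^iw_{t-i}$ be the uncontrolled state. The difference $x_t-\xi_t$ is a function of $s_0,\ldots,s_{t-1}$, so the encoder knows $\xi_t$. A \emph{tracking code} produces an estimate $\hat\xi_t$ from $s_0,\ldots,s_t$, with error $e_t=\xi_t-\hat\xi_t$. The controller then knows $x_t-e_t$. The \emph{simple controller} applies a linear law directly to this value: $u_t=-L(x_t-e_t)$. It gives
\[
x_{t+1}=(A-BL)x_t+BLe_t+w_{t+1}.
\]
If $A-BL$ is stable and $\E|w|^p<\infty$, then $\sup_t\E|e_t|^p<\infty$ implies $\sup_t\E|x_t|^p<\infty$.

For zero-mean noise of finite variance and positive definite weights $C_x,C_u$, the quadratic cost is
\[
J=\limsup_{T\to\infty}\frac1T\sum_{t<T}\E[x_t^\top C_xx_t+u_t^\top C_uu_t].
\]
Let $J(K)$ be its infimum over all encoders and controllers. Let $P$ be the positive definite solution of the algebraic Riccati equation, and set
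\[
S=C_u+B^\top PB,\qquad L=S^{-1}B^\top PA,\qquad \Gamma=S^{1/2}L,\qquad J^*=\E[w^\top Pw].
\]
Then $A-BL$ is stable, and $J^*$ is the optimal cost without a rate constraint. The matrix $\Gamma$ plays the role of the sensitivity. Completing the square gives the standard identity
\[
\sum_{t<T}\E[x_t^\top C_xx_t+u_t^\top C_uu_t]=(T+1)J^*-\E[x_T^\top Px_T]+\sum_{t<T}\E|S^{1/2}(u_t+Lx_t)|^2 .
\]
If $J<\infty$, then $\E|x_T|^2$ is bounded along a subsequence. Therefore
\begin{equation}
\label{eq:sandwich}
\inf_t\E|S^{1/2}(u_t+Lx_t)|^2\;\leq\;J-J^*\;\leq\;\sup_t\E|S^{1/2}(u_t+Lx_t)|^2 .
\end{equation}
For the simple controller, $S^{1/2}(u_t+Lx_t)=\Gamma e_t$.

\subsection{Main Contributions of Paper}

Theorem~\ref{thm:stab} replaces the higher-moment assumption of~\cite{NE,KPRS} by a tail condition that is necessary and sufficient for regular densities. It shows that $\log\Lambda$ is not always the minimum rate. Noise of finite variance can raise the rate needed for mean-square stability by any amount, or make it infinite.

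Theorem~\ref{thm:transfer} shows that a static quantizer with suitable tails keeps its high-resolution distortion when it is placed in the feedback loop. Theorems~\ref{thm:central} and~\ref{thm:distributed} deduce the optimal cost for one encoder and for separate encoders, and Corollary~\ref{cor:gap} answers the question of~\cite{KH2} for fully actuated systems with invertible $A$.

\section{Stabilization at a Fixed Rate}
\label{sec:stab}

Fix $p>0$ and assume $\E|w|^p<\infty$. We say that $K$ symbols \emph{suffice} if some encoder and controller with alphabet size $K$ achieve $\sup_t\E|x_t|^p<\infty$. Consider the following conditions:
\begin{asparaenum}[S1.]
\item The alphabet size satisfies $K>\Lambda$.
\item The noise satisfies the tail condition
\[
\sum_{t=0}^\infty\E\left[|A^tw|^p;\ |w|>\exp(K^t)\right]<\infty .
\]
\item The noise satisfies the weaker tail condition
\[
\sum_{t=0}^\infty\ \inf_{\cC}\E\left[\dist(A^tw,\cC)^p;\ |w|>\exp(K^t)\right]<\infty ,
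\]
where the $t$th infimum is over sets $\cC\subset\R^n$ of at most $K^t$ points.
\item The noise has a density $f$ with regular tails: there are constants $c_f$ and $r_f$ such that $f(sx)\leq c_fs^{-n-p}f(x)$ whenever $|x|\geq r_f$ and $s\geq1$.
\end{asparaenum}

\begin{thm}
\label{thm:stab}
Assume $\E|w|^p<\infty$ and $K\geq2$.
\begin{asparaenum}[(a)]
\item If S1 and S2 hold, there is a tracking code with $K$ symbols and $\sup_t\E|e_t|^p<\infty$. Hence $K$ symbols suffice.
\item If S1 and S3 hold, then $K+1$ symbols suffice.
\item Suppose $w$ has a bounded density and some scheme with $K$ symbols achieves $\liminf_t\E|x_t|^p<\infty$. Then S1 and S3 hold. If S4 holds, then so does S2.
\end{asparaenum}
In particular, for a bounded density satisfying S4, $K$ symbols suffice if and only if S1 and S2 hold.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:ach} for (a) and (b), and Appendix~\ref{app:conv} for (c).
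\end{IEEEproof}

\subsection{Remarks}

\begin{asparaenum}[1.]
\item For a scalar system with $|A|>1$, summing the geometric series shows that S2 is equivalent to
\[
\E\left[|w|^p(\log^+|w|)^{p\log|A|/\log K}\right]<\infty .
\]
For $|A|=1$, it is equivalent to $\E[|w|^p\log^+\log^+|w|]<\infty$. In any dimension, a finite moment of order larger than $p$ implies S2 for every $K$.

\item Condition S2 is a dynamic counterpart of the tail condition in~\cite{SMG}. A compander with $K^t$ cells and fixed relative accuracy reaches magnitudes exponential in $K^t$. The $t$th term of S2 is the overload distortion of such a compander for the computation $w\mapsto A^tw$.

\item After a disturbance of size $2^j$, the encoder must convey $j$. Each extra symbol of delay can multiply the error by a constant, so (a) requires a delay of $\log_Kj+O(1)$. By Kraft's inequality, no prefix-free code for the integers, such as those of~\cite{Elias}, is that short. Our descriptions of $j$ are therefore not prefix-free. The decoder may act on a false reading, but its output is then at most a constant times the size of the true error.

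\item Condition S4 holds whenever $|x|^{n+p}f(x)$ is nonincreasing along rays outside some ball. Without S4, let $K^\circ$ be the least $K\geq2$ satisfying S1 and S3. For every bounded density, the least sufficient alphabet size is $K^\circ$ or $K^\circ+1$, and no finite alphabet suffices if $K^\circ$ does not exist.
\end{asparaenum}

\section{Quadratic Cost at High Resolution}
\label{sec:cost}

We now turn to $J(K)$. For a quantizer $Q$ on $\R^n$, let $\nu(v)$ be the infimum of $1+|v'|$ over all $v'$ in the cell containing $v$. The decoder can compute $\nu(v)$ from the transmitted symbol. Consider the following conditions:
\begin{asparaenum}[C1.]
\item The noise has mean zero, a density $f$, and $\E|w|^q<\infty$ for some $q>2$.
\item The quantizer has \emph{resolution} $\Delta$, meaning that
\[
|v-Q(v)|\leq\Delta\,\nu(v)^{q/2-1}(1+|v|)\qquad\text{for all }v\in\R^n .
\]
\end{asparaenum}
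Condition C2 covers the granular and overload cells with one inequality.

We place $Q$ in the loop as follows. Starting from $\hat\xi_{-1}=0$ and $\sigma_0=1$, let
\begin{equation}
\label{eq:loop}
v_t=\frac{\xi_t-A\hat\xi_{t-1}}{\sigma_t},\qquad
\hat\xi_t=A\hat\xi_{t-1}+\sigma_tQ(v_t),\qquad
\sigma_{t+1}=\max\left\{1,\ \|A\|\Delta\,\sigma_t\,\nu(v_t)^{q/2}\right\}.
\end{equation}
The symbol $s_t$ names the cell of $v_t$, so both terminals know $\sigma_t$.

\begin{thm}
\label{thm:transfer}
Assume C1, C2, and $\|A\|\Delta\leq3^{-q/2}$. Then the tracking code~\eqref{eq:loop} satisfies
\begin{align}
\sup_t\E|e_t|^2&\leq3^q(1+\E|w|^q)\,\Delta^2,\label{eq:crude}\\
\sup_t\E|\Gamma e_t|^2&\leq\E|\Gamma(w-Q(w))|^2+\|\Gamma\|^2\Delta^2\,\varepsilon(\|A\|\Delta),\label{eq:sharp}
\end{align}
where the function $\varepsilon$ depends only on $f$ and $q$, and $\varepsilon(x)\to0$ as $x\to0$.
\end{thm}

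\begin{IEEEproof}
See Appendix~\ref{app:transfer}.
\end{IEEEproof}

\subsection{Remarks}

\begin{asparaenum}[1.]
\item A scale that follows the width of the last cell, and the Lyapunov function used for~\eqref{eq:crude}, are adapted from Nair and Evans~\cite{NE}, who work with one particular quantizer. The new statement is~\eqref{eq:sharp}, which loses no constant factor and applies to every quantizer satisfying C2.

\item The decoder in~\eqref{eq:loop} stores one vector and one scalar. It does not compute the conditional distribution of the state, and the quantizer is never redesigned. The results below show that, as in~\cite{SMG}, this simplification has no first-order cost.
\end{asparaenum}

\subsection{Asymptotically Optimal Quantizer Sequences}

The matrix $\Gamma$ has rank $n$ exactly when $B$ has rank $n$ and $A$ is invertible.

\begin{thm}
\label{thm:central}
Assume C1. If $\Gamma$ has rank $n$, then
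\begin{equation}
\label{eq:central}
\lim_{K\to\infty}K^{2/n}\bigl(J(K)-J^*\bigr)=n\,G_n\det(\Gamma^\top\Gamma)^{1/n}\,\|f\|_{n/(n+2)} .
\end{equation}
If $\Gamma$ has rank $m\geq1$, then $K^{2/m}(J(K)-J^*)$ is bounded above and below by positive constants for all large $K$.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:cost}.
\end{IEEEproof}

Let $K(D)$ be the least $K$ with $J(K)\leq J^*+D$. Suppose $\Gamma$ has rank $n$ and $w$ has finite differential entropy $h(w)$. In our notation, the converse of Kostina and Hassibi~\cite[Thm.~1]{KH} gives
\[
\log K(D)\geq\underline R(D)=\frac n2\log\left(|\det A|^{2/n}+\frac{n\det(\Gamma^\top\Gamma)^{1/n}e^{2h(w)/n}}{2\pi e\,D}\right).
\]
Write $h_s(w)=(1-s)^{-1}\log\int f^s$ for the R\'enyi differential entropy.

\begin{cor}
\label{cor:gap}
Under these assumptions and C1,
\begin{equation}
\label{eq:gap}
\lim_{D\to0}\bigl(\log K(D)-\underline R(D)\bigr)=\frac n2\log(2\pi eG_n)+h_{n/(n+2)}(w)-h(w)>0 .
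\end{equation}
For scalar systems with $|A|\geq1$, the difference $\log K(D)-\underline R(D)$ is bounded for all $D>0$ by a constant that depends only on $f$ and $q$.
\end{cor}

\begin{IEEEproof}
See Appendix~\ref{app:cost}.
\end{IEEEproof}

Thus fixed-rate schemes come within a constant of the converse at high resolution, and~\eqref{eq:gap} is the best such constant. Its first term is a space-filling loss. The remainder depends on the noise and can be arbitrarily large (Example~\ref{ex:gap}).

\subsection{Separate Encoders}

Finally, consider the network of~\cite{SMG} in closed loop. Encoder $i$ observes only the $i$th coordinate of the state and sends one of $K_i$ symbols per step. All symbols are echoed to all encoders before the next step. Let $J(K_1,\ldots,K_n)$ be the optimal cost, and let the sensitivity $\gamma_i$ be the norm of the $i$th column of $\Gamma$. No rank condition is imposed.

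\begin{thm}
\label{thm:distributed}
Assume C1, and assume that the coordinates of $w$ are independent with densities $f_1,\ldots,f_n$. Let $K_i=\lfloor\alpha_i\kappa\rfloor$ for fixed $\alpha_i>0$. Then
\begin{equation}
\label{eq:distributed}
\lim_{\kappa\to\infty}\kappa^2\bigl(J(K_1,\ldots,K_n)-J^*\bigr)=\sum_{i=1}^n\frac{\gamma_i^2\,\|f_i\|_{1/3}}{12\,\alpha_i^2}.
\end{equation}
The limit is approached by scalar companders with midpoint reconstruction and the simple controller.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:cost}.
\end{IEEEproof}

\section{Examples}
\label{sec:examples}

\subsection{Examples for Stabilization}

\begin{ex}
Let $p=2$, $\theta>0$, and $f(x)\propto(e+|x|)^{-n-2}(\log(e+|x|))^{-1-\theta}$. This density is bounded, has finite variance, and satisfies S4. By isotropy, the $t$th term of S2 is within constant factors of $\|A^t\|^2K^{-\theta t}$. If $\rho(A)$ denotes the spectral radius, mean-square stabilization is therefore possible if and only if
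\[
K>\max\left\{\Lambda,\ \rho(A)^{2/\theta}\right\}.
\]
For the scalar system with $A=2$ and $\theta=1/5$, exactly $1025$ symbols are needed. Three suffice for Gaussian noise.
\end{ex}

\begin{ex}
Let $n=1$ and $p=2$. Take a bounded density proportional to $|x|^{-3}(\log|x|)^{-1}(\log\log|x|)^{-2}$ for large $|x|$. The variance is finite and S4 holds, but $\E[w^2\log^+\log^+|w|]=\infty$. Hence no finite alphabet stabilizes any system with $|A|\geq1$, including a random walk.
\end{ex}

\subsection{Examples for Quadratic Cost}

\begin{ex}
\label{ex:gap}
For a scalar system with $\Gamma\neq0$ and Gaussian noise, Theorem~\ref{thm:central} gives
\[
\lim_{K\to\infty}K^2\bigl(J(K)-J^*\bigr)=\frac{\sqrt3\,\pi}{2}\,\Gamma^2\E[w^2].
\]
The gap~\eqref{eq:gap} is $\frac12\log_2(\sqrt3\pi/2)\approx0.72$ bit. For Laplacian noise, it is $\frac12\log_2(9\pi/(2e))\approx1.19$ bits. For $f(x)\propto(1+|x|)^{-3-\epsilon}$, it tends to infinity as $\epsilon\to0$, because $\int f^{1/3}$ diverges while $h(w)$ stays bounded.
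\end{ex}

\begin{ex}
Consider a system with one control input, independent noise coordinates satisfying C1, and every $\gamma_i>0$. With a single encoder, the excess cost is of order $K^{-2}$. With separate encoders and $K=\prod_iK_i$, the best allocation in~\eqref{eq:distributed} makes all terms equal. The excess cost is then asymptotic to
\[
\frac n{12}\left(\prod_{i=1}^n\gamma_i^2\|f_i\|_{1/3}\right)^{1/n}K^{-2/n}.
\]
\end{ex}

\section{Conclusions}
\label{sec:summary}

We have applied two ideas from functional quantization to control over a fixed-rate link. The overload distortion of the computations $A^tw$ determines how many symbols are needed for stability, and this number can exceed the eigenvalue threshold by any amount. A fixed quantizer with an adaptive scale, followed by the classical control law, attains the optimal cost at high resolution.

Two points are not resolved here. For densities that violate S4, the minimum alphabet size is determined only to within one symbol. For a single encoder and $\Gamma$ of rank less than $n$, we have found the order of the excess cost but not its constant.

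\appendices

\section{Proof of Theorem~\ref{thm:stab}, Parts (a) and (b)}
\label{app:ach}

We construct tracking codes for both parts together. The letter $C$ denotes a constant, at least $1$, that may change from line to line. It may depend on $A$, $K$, $p$, the noise distribution, and the design parameters $N$ and $k$ below. It does not depend on time or on the indices $\ell,d,r,s$.

\subsection{Blocks and Scales}

Group $N$ symbols into one \emph{letter}. There are $M=K^N$ letters in (a) and $M=(K+1)^N$ letters in (b). Put $F=A^N$, and let $\varsigma_1,\ldots,\varsigma_n$ be its singular values. By a volume argument, the image of the unit ball under $F$ can be covered by $c(n)\prod_i\max\{1,\varsigma_i\}$ balls of radius $1/2$ with centers in that image. The product equals $\max_{0\leq i\leq n}\|\wedge^iA^N\|$, so its $N$th root tends to $\Lambda$ by Gelfand's formula.

By S1, we can fix $N\geq6$ so that $\lfloor M/2\rfloor$ balls are enough and, in (b), $M\geq14K^N$. Let $a=\max\{2,\|F\|\}$. Call $\lfloor M/2\rfloor$ of the letters \emph{plain} and use them to name the centers, which have norm at most $a$. Call the remaining letters \emph{marked}. Fix an integer $k\geq2$ with
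\begin{equation}
\label{eq:k}
2^k\geq4a^2\,16^{1/p}.
\end{equation}

For $r\geq1$, let $J_r=\lfloor K^{rN}/6\rfloor$ and $\rho_r=2^{J_r}$. Then $\rho_r^{1/2}\geq\exp(K^{rN-6})$. In (a), let $\cC_r=\{0\}$. In (b), let $\cC_r=A^6\cC$, where $\cC$ comes within $2^{-r}$ of the infimum in S3 for $t=rN-6$. By S2 or S3, respectively, the numbers
\[
\beta_r=\E\left[\dist(F^rw,\cC_r)^p;\ |w|>\rho_r^{1/2}\right]+2^{-r}
\]
are summable. Set $\beta_0=1$.

The \emph{scale} $j(y)$ of a vector $y$ is the least integer $j\geq1$ with $|y|\leq2^j$. Let $\cJ_r$ consist of $1,\ldots,J_r$ together with all positive integers within distance $1$ of $j(A^ic)$ for some $c\in\cC_r$ and $0\leq i\leq r$. In (a), $\cJ_r=\{1,\ldots,J_r\}$. In (b), $\cJ_r$ has at most $(7K^N)^r$ elements. In both cases,
\begin{equation}
\label{eq:far}
j(y)\notin\cJ_r\quad\Longrightarrow\quad|y|>\rho_r\ \text{ and }\ |y-A^ic|\geq|y|/2\ \text{ for all }c\in\cC_r,\ 0\leq i\leq r .
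\end{equation}

\subsection{Headers}

In (b), a \emph{header} of length $\ell$ consists of $\ell-1$ plain letters followed by a marked letter. There are at least $(7K^N)^\ell$ of these.

In (a), a header of length $\ell$ is a word whose first and last letters are marked, and in which no marked letter in a position $\ell'<\ell$ is immediately followed by $k\ell'$ plain letters. To count these, choose a word uniformly at random. Its first and last letters are marked with probability at least $1/4$. Given this, a forbidden run occurs with probability at most $\sum_{\ell'\geq1}2^{-k\ell'}\leq1/3$. So there are at least $M^\ell/6$ headers. Note that every prefix of a header that ends in a marked letter is again a header.

In both cases, label the headers of length $\ell$ by elements of $\cJ_\ell$ so that every element is used.

\subsection{The Code for One Vector}

We describe a word for each $z\in\R^n$. After $s$ letters, the decoder holds an estimate $y_s$ of $F^sz$. It keeps $y_s=0$ until it sees a marked letter, and then follows three rules.
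\begin{asparaenum}[1.]
\item On a marked letter in position $s$, it reads the first $s$ letters as a header with label $j$. It sets $y_s=0$ and a radius $R_s=2^j$. It sets the \emph{depth} $d$ to the least integer with $d\geq s$ and $J_d\geq j$.
\item On a plain letter naming the center $c$, it sets $y_s=Fy_{s-1}+R_{s-1}c$ and $R_s=R_{s-1}/2$.
\item It stops once the latest marked letter has been followed by $kd$ plain letters.
\end{asparaenum}

The encoder finds the least $\ell\geq1$ with $j(F^\ell z)\in\cJ_\ell$. This exists because $\rho_\ell$ grows doubly exponentially. It sends a header of length $\ell$ with label $j=j(F^\ell z)$. Let $d$ be the corresponding depth. The encoder then sends $kd$ plain letters, chosen by the covering property to maintain
\begin{equation}
\label{eq:body}
|F^sz-y_s|\leq R_s=2^{j-(s-\ell)},\qquad\ell\leq s\leq\tau,
\end{equation}
where $\tau=\ell+kd$. In (a), a marked letter in position $\ell'<\ell$ sets the depth to $\ell'$, so the definition of a header prevents an early stop. In (b), there is no such letter. The decoder therefore stops after exactly $\tau$ letters.

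We record three properties. Let $\psi_0(z)=|z|^p$. For $r\geq1$, let $\psi_r(z)=|F^rz|^p$ if $j(F^rz)\notin\cJ_r$, and $\psi_r(z)=0$ otherwise. The first property is
\begin{equation}
\label{eq:profile}
|F^sz-y_s|^p\leq C+C\sum_{r=0}^s2^{-p(s-r)}\psi_r(z),\qquad0\leq s\leq\tau .
\end{equation}
For $s\geq\ell$, this follows from~\eqref{eq:body}, because $2^j\leq2\max\{1,a|F^{\ell-1}z|\}$ and $|F^{\ell-1}z|^p=\psi_{\ell-1}(z)$. For $s<\ell$, we have $\psi_s(z)=|F^sz|^p$, so it is immediate when $y_s=0$. The remaining case is a false reading in (a), with the latest marked letter in a position $\ell'\leq s<\ell$. Rule 2 gives
\[
|y_s|\leq2a^{s-\ell'}\rho_{\ell'}\leq C\rho_s<C|F^sz| .
\]
Here the second inequality holds because $\rho_{r+1}\geq a\rho_r$ for all large $r$, and the third follows from~\eqref{eq:far}. This proves~\eqref{eq:profile}.

Second, words are short. If $d\geq2$, then $a^d|z|>\rho_{d-1}$. This follows from the minimality of $\ell$ when $d=\ell$, and from $j>J_{d-1}$ when $d>\ell$. Since $\rho_d$ grows doubly exponentially, for every constant $C_1$ there is a constant $C_2$ such that
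\begin{equation}
\label{eq:short}
C_1^{\,d}\leq\tfrac12|z|^p+C_2\qquad\text{for all }z .
\end{equation}

Third, the final error $\zeta=F^\tau z-y_\tau$ is small. We have $|\zeta|\leq2^{j-kd}$ and $2^j\leq2a^d\max\{1,|z|\}$. With~\eqref{eq:k}, these give
\begin{equation}
\label{eq:residual}
|\zeta|\leq\rho_d,\qquad(2a^d|\zeta|)^p\leq16^{-d}(1+|z|^p).
\end{equation}

\subsection{The Tracking Code}

Let $X_b=\xi_{bN-1}$ for $b\geq1$, and $X_0=\hat X_0=0$. Letter $b$ is sent at times $bN,\ldots,(b+1)N-1$, and the estimate $\hat X_b$ uses letters $0,\ldots,b-1$. Write $z_b=X_b-\hat X_b$. Between blocks, we use $\hat\xi_{bN-1+i}=A^i\hat X_b$ for $1\leq i\leq N$. It is therefore enough to show that $\sup_b\E|z_b|^p<\infty$.

The first word starts at block $0$, and each later word starts when the previous one stops. A word that starts at block $b$ encodes $z=z_b$ and ignores later noise. During that word, the decoder sets $\hat X_{b+s}=F^s\hat X_b+y_s$. Hence
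\begin{equation}
\label{eq:evolve}
z_{b+s}=(F^sz-y_s)+V_s,\qquad V_s=\sum_{i<sN}A^iw_{(b+s)N-1-i},\qquad0\leq s\leq\tau .
\end{equation}
The noise vectors in $V_s$ are independent of the history up to the start of the word, and $\E|V_s|^p\leq C^s$. The next word encodes $z'=\zeta+V_\tau$. Write $\E_z$ for expectation given that history, which determines $z$, $\ell$, $d$, and $\zeta$. By~\eqref{eq:residual} and~\eqref{eq:short},
\begin{equation}
\label{eq:drift}
\E_z|z'|^p\leq16^{-d}(1+|z|^p)+C^d\leq4^{-d}(|z|^p+C).
\end{equation}

We claim also that
\begin{equation}
\label{eq:taildrift}
\E_z\psi_r(z')\leq C\,4^{-d}(1+|z|^p)\,\beta_r,\qquad r\geq1 .
\end{equation}
By~\eqref{eq:short}, any contribution of at most $C^d\beta_r$ is of this form. Choose $r_0$ so that $a^r\rho_{r-1}\leq\rho_r/8$ for $r>r_0$. Next choose $C_3\geq\max\{r_0,(k+1)N\}$ so that
\begin{equation}
\label{eq:C3}
r\max\{1,\|A\|\}^ra^r\rho_r^{1/2}\leq\rho_r/8\qquad\text{for }r>C_3 .
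\end{equation}
There are three ranges of $r$.

If $r\leq\max\{d,r_0\}$, use $\psi_r(z')\leq(2a^r)^p(|\zeta|^p+|V_\tau|^p)$. By~\eqref{eq:residual}, its expectation is at most $C\,16^{-d}(1+|z|^p)+C^d$. This gives~\eqref{eq:taildrift}, since $2^{-d}\leq C2^{-r}\leq C\beta_r$.

If $\max\{d,r_0\}<r\leq C_3d$, then $|F^r\zeta|\leq\rho_r/8$. Since $\psi_r(z')$ vanishes unless $|F^rz'|>\rho_r$, we get $\psi_r(z')\leq(2|F^rV_\tau|)^p$. Its expectation is at most $C^d$, and hence at most $C^d2^{-r}$ with a larger $C$.

If $r>C_3d$, then $V_\tau$ has $\tau N\leq r$ terms. Call a noise vector \emph{large} if its norm exceeds $\rho_r^{1/2}$. By~\eqref{eq:C3}, the vector $\zeta$ and the noise vectors that are not large together contribute at most $\rho_r/4$ to $|F^rz'|$. We distinguish three events.
\begin{asparaenum}[1.]
\item No noise vector is large. Then $\psi_r(z')=0$.
\item Exactly one is large, and it enters $V_\tau$ as $A^iw$. When $\psi_r(z')\neq0$, \eqref{eq:far} and the fact that $A$ commutes with $F$ give, for every $c\in\cC_r$,
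\[
\tfrac12|F^rz'|\leq|F^rz'-A^ic|\leq\|A^i\|\,|F^rw-c|+\tfrac14|F^rz'| .
\]
So $\psi_r(z')\leq C^d\dist(F^rw,\cC_r)^p$. Summing over $i<\tau N$, this event contributes at most $C^d\beta_r$.
\item At least two are large. Then $\psi_r(z')$ is at most $C^da^{pr}$ times the sum of $|w|^p$ over the large vectors. Each of them is accompanied by another large vector, which is independent of it. By a union bound and Markov's inequality, this event contributes at most
\[
C^da^{pr}\E|w|^p\,\Pr\{|w|>\rho_r^{1/2}\}\leq C^da^{pr}\rho_r^{-p/2}\leq C^d2^{-r}.
\]
\end{asparaenum}
This proves~\eqref{eq:taildrift}.

Let $I_b$ be the indicator that a word starts at block $b$, and let $m_b=\E[I_b|z_b|^p]$. We have $m_0=0$. For $b\geq1$, split according to the parameters $(\ell,d)$ of the preceding word, which determine the block $b-\ell-kd$ at which it started. Since $\sum_{1\leq\ell\leq d}4^{-d}=4/9$, inequality~\eqref{eq:drift} gives
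\[
m_b\leq\tfrac49\Bigl(\max_{b'<b}m_{b'}+C\Bigr).
\]
So $\sup_bm_b<\infty$. The same splitting applied to~\eqref{eq:taildrift} then gives
\begin{equation}
\label{eq:uniform}
\sup_b\E[I_b\psi_r(z_b)]\leq C\beta_r,\qquad r\geq0 .
\end{equation}

Finally, each block $b$ lies at some lag $s<\tau$ within exactly one word. Apply~\eqref{eq:evolve} and sum over $s$. By~\eqref{eq:profile} and~\eqref{eq:uniform}, the terms $F^sz-y_s$ contribute at most
\[
C+C\sum_{s\geq0}\sum_{r=0}^s2^{-p(s-r)}\beta_r<\infty
\]
to $\E|z_b|^p$. For $s<\tau$, inequality~\eqref{eq:short} gives $\E_z|V_s|^p\leq C2^{-s}(1+|z|^p)$. So the terms $V_s$ contribute at most $C\sum_{s\leq b}2^{-s}(1+m_{b-s})$. Both bounds are uniform in $b$. By Sec.~\ref{sec:reduction}, this proves (a) and (b).

\section{Proof of Theorem~\ref{thm:stab}, Part (c)}
\label{app:conv}

Suppose that $\E|x_t|^p\leq C_0$ for infinitely many $t$.

\subsection{Condition S1}

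This is the entropy-power argument of~\cite{NE}. Suppose $K\leq\Lambda$. Let $\Pi$ be the spectral projection of $A$ for the eigenvalues of magnitude greater than $1$, and let $n_u\geq1$ be its rank. The vector $\Pi w$ has finite differential entropy on the range of $\Pi$, because $w$ has a bounded density and a finite $p$th moment.

Put $H_t=h(\Pi\xi_t\mid s_0,\ldots,s_{t-1})$. Conditioning on $s_t$ lowers this by at most $\log K$. The conditional entropy-power inequality therefore gives
\[
e^{2H_{t+1}/n_u}\geq(\Lambda/K)^{2/n_u}e^{2H_t/n_u}+e^{2h(\Pi w)/n_u}.
\]
So $H_t\to\infty$. But $H_t\leq h(\Pi x_t)$, which is bounded whenever $\E|x_t|^p\leq C_0$. This is a contradiction.

\subsection{Condition S3}

Let $r_i=2^ir_*$, where $r_*$ is so large that $\sum_{i\geq0}\Pr\{|w|>r_i\}\leq1/2$. If S4 holds, also take $r_*\geq r_f$. Define
\[
\delta_i=\inf_{\cC}\E\left[\dist(A^iw,\cC)^p;\ |w|>r_i\right],
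\]
with the infimum over sets of at most $K^i$ points.

Fix a time $t$ with $\E|x_t|^p\leq C_0$. For $0\leq i\leq t$, let $\mathcal{E}_i$ be the event that $|w_{t-i}|>r_i$ and $|w_{t-l}|\leq r_l$ for all other $l\in\{0,\ldots,t\}$. These events are disjoint.

Condition on all noise vectors except $w_{t-i}$. The symbols sent before time $t-i$ are then fixed, and $(s_{t-i},\ldots,s_{t-1})$ takes at most $K^i$ values. Hence $x_t=A^iw_{t-i}-c$, where $c$ lies in a fixed set of at most $K^i$ points. The other noise vectors meet the requirements of $\mathcal{E}_i$ with probability at least $1/2$. Thus
\[
C_0\geq\sum_{i=0}^t\E[|x_t|^p;\mathcal{E}_i]\geq\frac12\sum_{i=0}^t\delta_i .
\]
Since $t$ can be arbitrarily large, $\sum_i\delta_i<\infty$. As $r_i\leq\exp(K^i)$ for large $i$, S3 follows.

\subsection{Condition S2}

Assume S4. Fix $i$ and a set $\cC$ of at most $K^i$ points. For $j\in\mathbb{Z}$, let
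\[
\Omega_j=\{x:2^j\leq|A^ix|<2^{j+1}\}.
\]
Call $j$ \emph{served} if $2^{j-1}<|c|<2^{j+2}$ for some $c\in\cC$. At most $N_i=3K^i$ integers are served. If $j$ is not served, then $\dist(A^ix,\cC)\geq|A^ix|/2$ on $\Omega_j$.

Let $\pi$ be the increasing bijection from $\mathbb{Z}$ onto the unserved integers that fixes all large $j$. Then $0\leq j-\pi(j)\leq N_i$. The substitution $x=2^{j-\pi(j)}y$ and S4 give
\[
\E\left[|A^iw|^p;\ w\in\Omega_j,\ |w|>2^{N_i}r_i\right]\leq c_f\E\left[|A^iw|^p;\ w\in\Omega_{\pi(j)},\ |w|>r_i\right].
\]
Summing over $j$ and taking the infimum over $\cC$, we obtain
\[
\E\left[|A^iw|^p;\ |w|>2^{N_i}r_i\right]\leq2^pc_f\,\delta_i .
\]
There is an integer $i_0\geq0$ with $2^{N_i}r_i\leq\exp(K^{i+i_0})$ for all $i$. So term $i+i_0$ of S2 is at most $\|A^{i_0}\|^p2^pc_f\delta_i$. The first $i_0$ terms are finite, and S2 follows.

\section{Proof of Theorem~\ref{thm:transfer}}
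\label{app:transfer}

If $A=0$, then $\sigma_t=1$ and $e_t=w_t-Q(w_t)$, and both claims are immediate. Assume $A\neq0$, and write $\chi=\|A\|\Delta$ and $\nu_t=\nu(v_t)$. Define
\[
U_t=\sigma_t^2(1+|v_t|)^q,\qquad\theta_t=\chi\,\sigma_t\,\nu_t^{q/2},
\]
so that $\sigma_{t+1}=\max\{1,\theta_t\}$. Set $U_{-1}=0$, $\theta_{-1}=0$, and $e_{-1}=0$.

We have $e_t=\sigma_t(v_t-Q(v_t))$ and $\nu_t\leq1+|v_t|$. Condition C2 then gives
\begin{equation}
\label{eq:three}
|e_t|^2\leq\Delta^2U_t,\qquad\theta_t^2\leq\chi^2U_t,\qquad\sigma_{t+1}^{2-q}|Ae_t|^q\leq\chi^2U_t .
\end{equation}
For the last inequality, note that $|Ae_t|\leq\theta_t(1+|v_t|)/\nu_t$ and $\sigma_{t+1}^{2-q}\leq\theta_t^{2-q}$.

Since $\sigma_{t+1}v_{t+1}=Ae_t+w_{t+1}$ and $\sigma_{t+1}\geq1$,
\begin{align}
U_{t+1}&\leq\sigma_{t+1}^{2-q}\bigl(\sigma_{t+1}+|Ae_t|+|w_{t+1}|\bigr)^q\notag\\
&\leq3^{q-1}\bigl(1+|w_{t+1}|^q+2\chi^2U_t\bigr).\label{eq:lyap}
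\end{align}
By assumption, $2\cdot3^{q-1}\chi^2\leq2/3$. Induction gives $\E U_t\leq3^q(1+\E|w|^q)$, and~\eqref{eq:crude} follows from~\eqref{eq:three}.

For~\eqref{eq:sharp}, let $\mathcal{G}$ be the event $\{\chi U_{t-1}\leq1\}$, which is independent of $w_t$. Markov's inequality gives $\Pr(\mathcal{G}^c)\leq\chi\E U_{t-1}$. By~\eqref{eq:three} and~\eqref{eq:lyap},
\[
\E[|\Gamma e_t|^2;\mathcal{G}^c]\leq\|\Gamma\|^2\Delta^2\E[U_t;\mathcal{G}^c]\leq c\,\chi\,\|\Gamma\|^2\Delta^2,
\]
where $c$ depends only on $q$ and $\E|w|^q$.

On $\mathcal{G}$, \eqref{eq:three} gives $\sigma_t=1$ and $|Ae_{t-1}|\leq\chi^{1/q}$. Thus $|\Gamma e_t|^2=\phi(w_t+Ae_{t-1})$, where
\[
\phi(v)=|\Gamma(v-Q(v))|^2\leq\|\Gamma\|^2\Delta^2(1+|v|)^q .
\]
Conditioning on the past, we obtain $\E[|\Gamma e_t|^2;\mathcal{G}]\leq\E\phi(w)+\|\Gamma\|^2\Delta^2\omega(\chi^{1/q})$, where
\[
\omega(\eta)=\sup_{|y|\leq\eta}\int(1+|v|)^q\,|f(v-y)-f(v)|\,dv .
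\]
Translation is continuous in $L^1((1+|v|)^q\,dv)$, so $\omega(\eta)\to0$ as $\eta\to0$. This proves~\eqref{eq:sharp} with $\varepsilon(\chi)=c\chi+\omega(\chi^{1/q})$.

\section{Proofs of Theorems~\ref{thm:central} and~\ref{thm:distributed} and Corollary~\ref{cor:gap}}
\label{app:cost}

Write $\beta=q/2>1$. Call a point density $\lambda$ \emph{admissible} if it is continuous and $\lambda(v)(1+|v|)^\beta$ lies between two positive constants. An example is $\lambda_\beta(v)\propto(1+|v|)^{-\beta}$.

\begin{lem}
\label{lem:compander}
Let $\lambda$ be admissible. There is a constant $C$ such that $Q_{K,\lambda}$ has resolution $C/K$ for all large $K$. If a scalar $Y$ has a density $f_Y$ and $\E|Y|^q<\infty$, then as $K\to\infty$,
\begin{equation}
\label{eq:bennett}
K\E[Y-Q_{K,\lambda}(Y)]\to0,\qquad K^2\E|Y-Q_{K,\lambda}(Y)|^2\to\tfrac1{12}\E[\lambda(Y)^{-2}] .
\end{equation}
The infimum of $\E[\lambda(Y)^{-2}]$ over admissible $\lambda$ is $\|f_Y\|_{1/3}$.
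\end{lem}

\begin{IEEEproof}
For $y\geq0$, the tail mass $\int_y^\infty\lambda$ is within constant factors of $(1+y)^{1-\beta}$. Consider a bounded cell with endpoints $0\leq l<r$, so that $\nu=1+l$. The tail mass at $r$ is at least half of that at $l$, which gives $1+r\leq C\nu$. The width of the cell is therefore at most $C\nu^\beta/K$, as required by C2.

For the right unbounded cell, $\nu^{1-\beta}\leq C/K$. Its error is at most $1+|v|\leq(C/K)\nu^{\beta-1}(1+|v|)$. Negative cells are treated in the same way. A cell containing $0$ has width $O(1/K)$ for large $K$. This proves the first claim.

On compact sets, the cell at $v$ has width $(1+o(1))/(K\lambda(v))$, uniformly in $v$. With midpoint reconstruction, the error averages to zero over a cell, and its square averages to one twelfth of the squared width. So~\eqref{eq:bennett} holds when $f_Y$ is replaced by a continuous function of compact support. Such functions are dense in $L^1((1+|v|)^q\,dv)$. Moreover, $K^2|v-Q_{K,\lambda}(v)|^2$ and $\lambda(v)^{-2}$ are at most $C(1+|v|)^q$. Hence~\eqref{eq:bennett} holds for $f_Y$.

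H\"older's inequality gives $\E[\lambda(Y)^{-2}]\geq\|f_Y\|_{1/3}$. In the other direction, take continuous, compactly supported probability densities $\lambda^{(i)}$ that converge almost everywhere to $f_Y^{1/3}/\int f_Y^{1/3}$. The point densities $(1-\eta)\lambda^{(i)}+\eta\lambda_\beta$ are admissible. By dominated convergence, their values of $\E[\lambda(Y)^{-2}]$ have a limit of at most $(1-\eta)^{-2}\|f_Y\|_{1/3}$. Now let $\eta\to0$.
\end{IEEEproof}

We also use the fact that a product of $n$ scalar quantizers of resolution $\Delta$ has resolution $\sqrt n\,\Delta$. This holds because $\nu$ for a product cell is at least $\nu$ for each of its factors.

\subsection{Proof of Theorem~\ref{thm:central}}

Given $w_0,\ldots,w_{t-1}$, the vector $S^{1/2}(u_t+Lx_t)$ equals $\Gamma w_t$ minus a vector that takes at most $K$ values. By~\eqref{eq:sandwich},
\[
J(K)-J^*\geq D_{\Gamma w}(K).
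\]
The vector $\Gamma w$ has a density on the $m$-dimensional range of $\Gamma$. When $m=n$, the $n/(n+2)$ norm of this density is $\det(\Gamma^\top\Gamma)^{1/n}\|f\|_{n/(n+2)}$. Both lower bounds now follow from~\eqref{eq:zador}.

For the upper bound with $m=n$, change coordinates by $(\Gamma^\top\Gamma)^{1/2}$, so that $|\Gamma e|=|e|$. Fix $\eta\in(0,1)$. Form a codebook of at most $K$ points from an optimal codebook for $w$ of size $\lfloor(1-\eta)K\rfloor-1$, the origin, and the product of $n$ companders with point density $\lambda_\beta$ and $\lfloor(\eta K)^{1/n}\rfloor$ levels each. Let $Q$ be its nearest-neighbor quantizer. By Lemma~\ref{lem:compander},
\[
|v-Q(v)|\leq\min\{|v|,\ \delta(1+|v|)^\beta\},\qquad\delta=O(K^{-1/n}).
\]

We check that $Q$ has resolution $2^{\beta+1}\delta$. Fix $v$ and let $\nu=\nu(v)$. If $2^{\beta+1}\delta\nu^{\beta-1}\geq1$, then C2 follows from $|v-Q(v)|\leq|v|$. Otherwise, take $v'$ in the closure of the cell with $1+|v'|=\nu$. Suppose $|v-v'|\geq\nu$. The closed Voronoi region is convex, so it contains a point $v''$ with $|v''-v'|=\nu$. Both $v'$ and $v''$ are within $\delta(2\nu)^\beta$ of the codeword. This gives $\nu\leq2^{\beta+1}\delta\nu^\beta<\nu$, a contradiction. Hence $1+|v|\leq2\nu$, and C2 follows from $|v-Q(v)|\leq\delta(1+|v|)^\beta$.

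Theorem~\ref{thm:transfer} and~\eqref{eq:sandwich} now give
\[
J(K)-J^*\leq D_{\Gamma w}\bigl(\lfloor(1-\eta)K\rfloor-1\bigr)+o(K^{-2/n}).
\]
Applying~\eqref{eq:zador} and letting $\eta\to0$ proves~\eqref{eq:central}.

For general $m$, we use a coarse code followed by a fixed refinement, a structure also used in~\cite{KY}. Fix $p\in(2,q)$ and $K_0=\lfloor\Lambda\rfloor+1$. Condition C1 implies S2, so Theorem~\ref{thm:stab}(a) gives a tracking code with $K_0$ symbols and $\sup_t\E|e_t|^p<\infty$. In addition, send $Q(\Gamma e_t)$. Here $Q$ is a product compander on the range of $\Gamma$, with point density $\lambda_{p/2}$ and $\lfloor(K/K_0)^{1/m}\rfloor$ levels per axis. Use the control
\[
u_t=-L(x_t-e_t)-S^{-1/2}Q(\Gamma e_t).
\]
By Lemma~\ref{lem:compander} with $p$ in place of $q$,
\[
|S^{1/2}(u_t+Lx_t)|^2=|\Gamma e_t-Q(\Gamma e_t)|^2\leq CK^{-2/m}(1+|\Gamma e_t|)^p .
\]
Taking expectations and applying~\eqref{eq:sandwich} completes the proof.

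\subsection{Proof of Corollary~\ref{cor:gap}}

By~\eqref{eq:central}, $K(D)^{2/n}D$ tends to the right side of~\eqref{eq:central} as $D\to0$. The limit in~\eqref{eq:gap} follows from the identity $\log\|f\|_{n/(n+2)}=(2/n)h_{n/(n+2)}(w)$. It is positive because $2\pi eG_n>1$ and $h_s(w)\geq h(w)$ for $s<1$.

For the scalar claim, use $Q_{K,\lambda_\beta}$ in~\eqref{eq:loop}. By Lemma~\ref{lem:compander} and~\eqref{eq:crude}, the excess cost is at most $D$ once
\[
K\geq C\max\left\{1,\ |A|,\ \|\Gamma\|/\sqrt D\right\},
\]
where $C$ depends only on $f$ and $q$. When $|A|\geq1$, the maximum is at most $e^{\underline R(D)}$ times a constant that depends only on $h(w)$.

\subsection{Proof of Theorem~\ref{thm:distributed}}

Write $w^{(i)}$ for the $i$th coordinate of $w$. Given $w_0,\ldots,w_{t-1}$, the symbol of encoder $i$ at time $t$ is a function of $w_t^{(i)}$ alone. The coordinates of $w_t$ therefore remain independent when we also condition on the symbols at time $t$. Under this conditioning, $S^{1/2}(u_t+Lx_t)$ is $\Gamma w_t$ plus a constant. Its mean square is thus at least the sum of $\gamma_i^2$ times the conditional variance of $w_t^{(i)}$. Averaging and using~\eqref{eq:sandwich} gives
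\[
J(K_1,\ldots,K_n)-J^*\geq\sum_{i=1}^n\gamma_i^2D_{w^{(i)}}(K_i).
\]
The lower bound in~\eqref{eq:distributed} follows from~\eqref{eq:zador}.

For the upper bound, let $Q$ be the product of the companders $Q_{K_i,\lambda_i}$ with admissible $\lambda_i$. Its resolution is $O(1/\kappa)$. The past symbols determine $x_t-\xi_t$, $\hat\xi_{t-1}$, and $\sigma_t$. So encoder $i$ can compute the $i$th coordinate of $v_t$, and~\eqref{eq:loop} can be run with separate encoders.

Let $\epsilon_i=w^{(i)}-Q_{K_i,\lambda_i}(w^{(i)})$. By independence,
\[
\E|\Gamma(w-Q(w))|^2=\sum_i\gamma_i^2\E[\epsilon_i^2]+\sum_{i\neq j}(\Gamma^\top\Gamma)_{ij}\E[\epsilon_i]\E[\epsilon_j].
\]
By~\eqref{eq:bennett}, the cross terms are $o(\kappa^{-2})$. Theorem~\ref{thm:transfer} and~\eqref{eq:sandwich} give
\[
\limsup_{\kappa\to\infty}\kappa^2\bigl(J(K_1,\ldots,K_n)-J^*\bigr)\leq\sum_{i=1}^n\frac{\gamma_i^2}{12\,\alpha_i^2}\E\left[\lambda_i(w^{(i)})^{-2}\right].
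\]
Taking the infimum over the $\lambda_i$ with Lemma~\ref{lem:compander} proves~\eqref{eq:distributed}.

\end{document}
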